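\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\probab}{\mathbb{P}}
\newcommand{\expected}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ptsp}{\mathcal{P}_{\mathrm{TSP}}}
\newcommand{\splitalg}{\textsc{SplitAndMatch}}

\title{Multi-Criteria Max-TSP by Random Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bl\"aser, Manthey, and Putz gave randomized approximation algorithms for
$k$-criteria Max-TSP with ratios $\frac1k-\eps$ for undirected graphs
($k\ge2$) and $\frac1{k+1}-\eps$ for directed graphs. We give a short proof of
both results with a single algorithm: split a random set of vertices, compute
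matchings, and repeat. Apart from the standard approximation scheme for
multi-criteria matching, the analysis needs only Chebyshev's inequality. It
also shows that every fixed ratio below $13/24$ can be achieved for every
fixed $k$, even in directed graphs.
\end{abstract}


\section{Multi-Criteria Traveling Salesman Problem}
\label{sec:mctsp}

\subsection{Traveling Salesman Problem}

In the maximum traveling salesman problem (Max-TSP), we are given a complete
graph $G=(V,E)$ on $n$ vertices with non-negative edge weights, and we look for
a heaviest \emph{tour}, that is, a heaviest Hamiltonian cycle. The problem is
called Max-ATSP for directed graphs and Max-STSP for undirected graphs.

Since $G$ is complete, any collection of vertex-disjoint paths can be joined to
a tour, and this does not decrease the weight. So the task is to find heavy
collections of paths. The classical way to get them is to cover the vertices by
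disjoint cycles of maximum total weight and to discard the lightest edge of each
cycle~\cite{FNW79}.

\subsection{Multi-Criteria Optimization}

In $k$-criteria Max-TSP, the weights are vectors: $w=(w_1,\ldots,w_k)\colon
E\to\nat^k$. For $X\subseteq E$, we write $w(X)=\sum_{e\in X}w(e)$, and we
compare vectors coordinate by coordinate. As usual, $k$ is a constant.

In general, no tour is best for all objectives, and one asks for a set of tours
that represents all trade-offs. A set $\mathcal P$ of solutions is an
\emph{$\alpha$ approximate Pareto curve} if every solution $Z$ has some
$Y\in\mathcal P$ with $w(Y)\ge\alpha\cdot w(Z)$. A \emph{randomized $\alpha$
approximation} is an algorithm that outputs such a set with probability at least
$1/2$.

A \emph{matching} in a directed graph is a set of edges no two of which have a
common endpoint. We use one result from the literature. It is due to
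Papadimitriou and Yannakakis and builds on the work of Mulmuley et
al.~\cite{MVV87}. We state it in the form used in~\cite[Section~3.2]{GRW10}.

\begin{theorem}[Papadimitriou and Yannakakis~\cite{PY00}]
\label{thm:py}
For every fixed $k$, there is a randomized algorithm that, given a directed
graph with edge weights in $\nat^k$ and $\delta>0$, runs in time polynomial in
the input size and $1/\delta$ and outputs a set of matchings that is a
$(1-\delta)$ approximate Pareto curve of matchings with probability at least
$1/2$.
\end{theorem}

All of the following algorithms also rest on this scheme, either directly or
through its consequence for cycle covers. Bl\"aser, Manthey, and
Putz~\cite{BMP08} obtained the ratios $\frac1k-\eps$ for Max-STSP with $k\ge2$
and $\frac1{k+1}-\eps$ for Max-ATSP, in time polynomial in the input size and
$1/\eps$. They decompose cycle covers that have only light edges and recurse on
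$k$ if there is a heavy edge. Manthey~\cite{Man09} reached $\frac23-\eps$ and
$\frac12-\eps$, respectively, for fixed $\eps$ by guessing the heavy edges.

The simplest proofs that we know of are two by Gla\ss er, Reitwie\ss ner, and
Witek. The first~\cite{GRW10} gives the ratio $1/2$ for Max-ATSP. It enumerates
and contracts small sets of edges and then computes matchings. Its analysis
needs a balancing lemma that is derived from the odd mapping theorem of
topological degree theory. The second~\cite{GRW11} gives $2/3$ for Max-STSP and
$1/2$ for Max-ATSP. It enumerates two sets of $O(k^2)$ edges, modifies the
weights according to thresholds, computes cycle covers with prescribed edges,
and breaks the cycles using the multi-color Beck--Fiala theorem~\cite{DS03}.

\subsection{New Results}

We prove the two theorems of Bl\"aser, Manthey, and Putz, with the ratio $1/2$
in both cases (Theorems~\ref{thm:atsp} and~\ref{thm:stsp}). Our algorithm only
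applies Theorem~\ref{thm:py} to $O(n^2)$ random graphs, which are sampled
without looking at the weights. It does not guess or contract edges, it does not
recurse, and it never has to break a cycle. The analysis uses neither topology
nor discrepancy theory. It is the same for all $k$, and the undirected case is
an immediate consequence of the directed one.

The same argument gives every fixed ratio below $13/24$. For Max-ATSP with
$k\ge2$, we are not aware of an earlier ratio above $1/2$. For Max-STSP, the
ratio $2/3$ of~\cite{GRW11} is better than ours.


\section{Outline and Idea}
\label{sec:idea}

There are two familiar ways to view collections of paths in a directed graph as
matchings. First, a matching is itself a collection of paths. Second, we can
order the vertices at random, keep only the forward edges, and split every
vertex into an entrance and an exit. Then every matching is again a collection
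of paths. Either way, we can expect to keep about half of a tour: every other
edge in the first case, and the forward edges in the second.

Our main observation is that a mixture is better than both. If we split each
vertex with probability $1/2$, then we can keep each edge with probability
$13/24$. The surplus of $1/24$ pays for all errors in the rest of the proof,
so crude estimates suffice.

To satisfy all objectives at once, we cut the tour into short paths, which
behave independently. This is done in the analysis only.

\begin{description}
\item[Heavy paths:] With constant probability, a constant number of short paths
      survive completely. We ask for this to happen to the heaviest ones.
\item[Light paths:] The weight that we keep of the other paths has small
      variance, so it is close to its expectation.
\end{description}

Several ingredients are borrowed. Completing matchings instead of breaking
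cycles, and taking alternate edges of the tour, is the approach
of~\cite{GRW10}. Separating heavy from light parts and using concentration for
the latter goes back to~\cite{BMP08,Man09}. Manthey~\cite{Man09} also cuts the
tour at edges that are light for all objectives; we do this with Baker's
shifting technique~\cite{Bak94}. Catching a structure of constant size by chance
is in the spirit of color-coding~\cite{AYZ95}.


\section{Split Graphs}
\label{sec:split}

Let $G=(V,E)$ be a complete directed graph. The \emph{random split graph} $G'$
is obtained as follows.

\begin{enumerate}
\item Declare each vertex \emph{split} with probability $1/2$, and choose a
      uniformly random linear order $\prec$ of $V$, all independently.
\item Delete every edge $(u,v)$ for which $u$ and $v$ are both split and
      $v\prec u$.
\item Replace every split vertex by two vertices, one for its incoming edges and
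      one for its outgoing edges.
\end{enumerate}

The edges of $G'$ keep their names and weights. Thus, we regard sets of edges of
$G'$ as subsets of $E$.

\subsection{From Matchings to Paths}

\begin{lemma}
\label{lem:paths}
Every matching $M$ of $G'$ is a collection of vertex-disjoint paths in $G$.
\end{lemma}

\begin{proof}
Every vertex of $G$ has at most one incoming and at most one outgoing edge in
$M$, and only a split vertex can have both. Hence, a cycle in $M$ would consist
of split vertices. Each of its edges $(u,v)$ would then satisfy $u\prec v$,
which is impossible.
\end{proof}

\subsection{Existence of Heavy Matchings}

We start with a single path. Here, we allow ourselves one extra coin toss, which
is independent of everything else.

\begin{lemma}
\label{lem:onepath}
For every path $Q$ of $G$, there is a random matching $M_Q\subseteq Q$ of $G'$
that contains each edge of $Q$ with probability at least $13/24$. It depends only
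on which vertices of $Q$ are split, on their relative order, and on the extra
coin.
\end{lemma}

\begin{proof}
We walk along $Q$ and mark edges. The first edge is marked with probability
$2/3$, using the extra coin. Every later edge $(u,v)$ is marked unless the
preceding edge is marked and $u$ is not split. The mark of the preceding edge is
independent of whether $u$ is split. So, by induction, every edge is marked with
probability $1-\frac23\cdot\frac12=\frac23$.

Let $M_Q$ consist of the marked edges that are not deleted. Two consecutive
marked edges meet in a split vertex, so $M_Q$ is a matching of $G'$. An edge is
deleted with probability $1/8$. Thus, it belongs to $M_Q$ with probability at
least $\frac23-\frac18=\frac{13}{24}$.
\end{proof}

Now we turn to tours. For $0<\delta\le1/6$, let
\[
  b=\lceil k/\delta\rceil \qquad\text{and}\qquad q=(4b)^{-2b^3}.
\]
All that matters about these numbers is that they do not depend on the instance.

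\begin{lemma}
\label{lem:tour}
Let $n\ge b$, and let $H$ be a tour of $G$. With probability at least $q/2$, the
graph $G'$ has a matching $M$ with
$w(M)\ge\bigl(\frac{13}{24}-2\delta\bigr)\cdot w(H)$.
\end{lemma}

\begin{proof}
We ignore the objectives with $w_i(H)=0$ and scale the others such that
$w_i(H)=1$. Call $s(X)=\sum_i w_i(X)$ the \emph{size} of a set $X\subseteq H$.
Then $s(H)\le k$.

Number the edges along $H$ by $1,\ldots,n$. One of the $b$ residue classes
modulo $b$ has size at most $k/b\le\delta$. Removing it cuts $H$ into
vertex-disjoint paths with at most $2b$ vertices each. We call the $b^2$ paths of
largest size \emph{heavy} (all paths, if there are fewer) and the others
\emph{light}. Every light path has size at most $k/b^2$. As the paths are
vertex-disjoint, the random choices for different paths are independent.

Let $A$ be the event that, on every heavy path, all vertices are split and appear
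in increasing order. Then
\[
  \probab(A)\ \ge\ \bigl(2^{2b}\,(2b)!\bigr)^{-b^2}\ \ge\ q .
\]
If $A$ occurs, then the edges of the heavy paths form a matching of $G'$.

For every light path $Q$, we take $M_Q$ from Lemma~\ref{lem:onepath} with its own
extra coin. Let $X_i=\sum_{Q\text{ light}}w_i(M_Q)$. The summands are
independent, and $w_i(M_Q)$ lies in $[0,w_i(Q)]$. Therefore,
\[
  \sum_i\Var(X_i)
  \ \le\ \sum_{Q\text{ light}}\ \sum_i\frac{w_i(Q)^2}4
  \ \le\ \sum_{Q\text{ light}}\frac{s(Q)^2}4
  \ \le\ \frac14\cdot\frac k{b^2}\cdot k
  \ \le\ \frac{\delta^2}4 .
\]
Let $B$ be the event that $X_i\ge\expected(X_i)-\delta$ for all $i$. Chebyshev's
inequality and a union bound give $\probab(B)\ge3/4$.

The events $A$ and $B$ are independent, so both occur with probability at least
$q/2$. In this case, the heavy paths and the sets $M_Q$ of the light paths
together form a matching $M$ of $G'$. For every $i$, it satisfies
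\[
  w_i(M)
  \ \ge\ \sum_{Q\text{ heavy}}w_i(Q)
        +\frac{13}{24}\sum_{Q\text{ light}}w_i(Q)-\delta
  \ \ge\ \frac{13}{24}\,(1-\delta)-\delta
  \ \ge\ \frac{13}{24}-2\delta . \qedhere
\]
\end{proof}


\section{Approximation Algorithms}
\label{sec:alg}

\subsection{Multi-Criteria Max-ATSP}

\splitalg\ (Algorithm~\ref{alg:split}) repeats the experiment of
Section~\ref{sec:split} often enough that it succeeds for all tours.
Line~\ref{line:join} is possible by Lemma~\ref{lem:paths}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require complete directed graph $G=(V,E)$, weights $w\colon E\to\nat^k$,
         $0<\delta\le1/6$
\Ensure a set $\ptsp$ of tours
\State if $n<b$, return all tours; otherwise, $\ptsp\gets\emptyset$
\For{$4n^2/q$ independent rounds}
  \State sample a random split graph $G'$
  \State compute a $(1-\delta)$ approximate Pareto curve of matchings of $G'$
         \label{line:match}
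  \State extend each of these matchings to a tour of $G$, and add it to $\ptsp$
         \label{line:join}
\EndFor
\end{algorithmic}
\caption{\splitalg.}
\label{alg:split}
\end{algorithm}

\begin{theorem}
\label{thm:atsp}
For all fixed $k\ge1$ and $0<\delta\le1/6$, \splitalg\ is a polynomial-time
randomized $\frac{13}{24}-3\delta$ approximation for $k$-criteria Max-ATSP.

In particular, $\delta=1/72$ gives the ratio $1/2$. This is at least
$\frac1{k+1}-\eps$ for every $\eps>0$, and the running time does not depend on
$\eps$.
\end{theorem}

\begin{proof}
Since $b$ and $q$ are constants, the running time is polynomial by
Theorem~\ref{thm:py}. The case $n<b$ is trivial, so let $n\ge b$ and fix a tour
$H$. In each round, with probability at least $\frac q2\cdot\frac12$, the graph
$G'$ has a matching as in Lemma~\ref{lem:tour} and the computation in
line~\ref{line:match} succeeds. Such a round produces a tour of weight at least
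\[
  (1-\delta)\cdot\Bigl(\frac{13}{24}-2\delta\Bigr)\cdot w(H)
  \ \ge\ \Bigl(\frac{13}{24}-3\delta\Bigr)\cdot w(H).
\]
The probability that there is no such round is at most
$(1-q/4)^{4n^2/q}\le e^{-n^2}$. By a union bound over all tours $H$, the
algorithm fails with probability at most $n!\cdot e^{-n^2}<1/2$.
\end{proof}

\subsection{Multi-Criteria Max-STSP}

\begin{theorem}
\label{thm:stsp}
For all fixed $k\ge1$ and $0<\delta\le1/6$, there is a polynomial-time
randomized $\frac{13}{24}-3\delta$ approximation for $k$-criteria Max-STSP.

In particular, $\delta=1/72$ gives the ratio $1/2$. For $k\ge2$, this is at
least $\frac1k-\eps$ for every $\eps>0$, and the running time does not depend on
$\eps$.
\end{theorem}

\begin{proof}
Replace every edge by two opposite directed edges of the same weight. The tours
of the new graph are the orientations of the tours of the old one, and they have
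the same weights. Now apply Theorem~\ref{thm:atsp}.
\end{proof}


\section{Remarks}
\label{sec:remarks}

For the ratio $1/2$, we call the matching scheme $2^{O(k^3\log(k+1))}\cdot n^2$
times, always with the same constant accuracy. The factor that depends on $k$ is
enormous, and we have made no attempt to reduce it. On the other hand, the
exponent of $n$ in the number of calls is $2$ for all $k$, whereas it grows with
$k$ in the algorithms that enumerate edges. As the ratio approaches $13/24$, the
number of rounds grows exponentially in a power of $1/\delta$. This does not
affect the theorems of~\cite{BMP08}, for which $\delta$ is an absolute constant.

If vertices are split with probability $p$, then the argument of
Lemma~\ref{lem:onepath} yields $\frac1{2-p}-\frac{p^2}2$. This equals $1/2$ for
$p=0$ and for $p=1$, which are the two constructions from
Section~\ref{sec:idea}, and its maximum is about $0.545$. So tuning $p$ gains
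little. A substantially better ratio by this method would need a richer random
family of path collections over which we can still optimize by matching.


\end{document}
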